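\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\renewcommand{\S}{\mathbb S}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\de}{\mathrm d}
\newcommand{\eps}{\epsilon}
\newcommand{\ee}{\mathfrak e}
\newcommand{\sL}{\mathsf L}
\newcommand{\sT}{\mathsf T}
\newcommand{\sW}{\mathsf W}
\newcommand{\sk}{\mathsf k}
\newcommand{\cc}{\mathsf c}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
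\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\hM}{\widehat M}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}

\title{Homogenization of Transformers Uniformly in Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deep multi-head attention with independent random layers is approximated in law by a diffusion on a product of spheres. The known error bound grows exponentially with the depth. We show that, when the mean of the value matrices does not dominate their noise, the error grows at most linearly, and for centered values at most like a square root. For Gaussian weights the error is of first order uniformly in depth, at every temperature and for every input that is not centrally symmetric. It is also uniform in the input if the number of tokens is odd or the dimension is at most three. In the other cases, except possibly in dimension six, we prove that uniformity in the input fails and that the square root is optimal. When the mean dominates, an example shows that exponential growth does occur.
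\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Transformer passes a sequence of tokens through a long stack of attention layers. At initialization the layers are independent, so the tokens form a Markov chain indexed by depth. Koubbi, Geshkovski and Rigollet \cite{KGR} proved that, for a small residual step, this chain is close in law to a diffusion, which they call the \emph{homogenized Transformer}. Their error bound grows exponentially with the depth. Yet one of the main uses of the diffusion is to predict what happens at large depth, for instance whether the tokens collapse to a point. This raises a question:

\medskip
\begin{center}
\textit{Up to what depth does the homogenized model describe the network?}
\end{center}
\medskip

\paragraph{\bf Our contributions.}
Let $h$ be the noise variance of one layer, and let $\tau=Lh$ be the variance accumulated by $L$ layers. The bounds of \cite{KGR} are informative for $\tau\lesssim\log(1/h)$. For symmetric weight fluctuations, Theorem~\ref{thm:general} bounds the error by $Ch(1+\tau)$ if the mean drift is at most of the size of the noise, and by $Ch\sqrt{1+\tau}$ if the value matrices are centered. Some restriction on the drift is needed (Proposition~\ref{prop:ballistic}).

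For Gaussian weights one would like the error to be $O(h)$ at all depths. Theorem~\ref{thm:gauss} proves this for every input that is not centrally symmetric, with a constant that grows like the square root of the logarithm of the inverse distance to symmetry. Theorem~\ref{thm:lower} shows that this dependence on the input is optimal. Along the way we determine the long-time behavior of the diffusion: in dimension at least four, every non-symmetric input collapses exponentially fast, for any number of tokens and any temperature (Proposition~\ref{prop:collapse}).

The difficulty is that the noise is common to all tokens. It degenerates whenever two tokens meet, and ordinary derivatives of the semigroup may grow exponentially. We differentiate only in the directions in which a layer can move the tokens, and prove that these derivatives stay bounded.

\medskip
\paragraph{\bf Related work.}
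The closest result is \cite[Theorem~1]{KGR}, whose proof follows \cite{GKR}. Fedorov et al.\ \cite{FSE} prove convergence in law when only the values are random. Agazzi et al.\ \cite{ABM} obtain pathwise rates on a fixed time interval when the noise comes from perceptron blocks. For the limiting equations, \cite{FSE} finds when two tokens with fixed keys and queries can become antipodal, while \cite{ABM} and Scardala et al.\ \cite{SRAB} prove global synchronization under sufficient conditions on the perceptron noise; \cite{SRAB} also gives the local threshold. Weak errors that are uniform in time are known for stochastic gradient descent under convexity \cite{FGL,LW}, and for Euler schemes whose semigroup has exponentially decaying derivatives \cite{CDO}. Here the diffusion has several invariant sets, and derivatives need not decay.

Several of our tools are borrowed. The telescoping argument is that of \cite{TT}. Differentiating along a finitely generated module of vector fields goes back to \cite{KS}. Our maximum principle is a form of Bernstein's method, in the spirit of the generalized curvature inequalities of \cite{BG,Wang}. The study of unstable invariant sets uses ideas from \cite{FK,BS}, the exponent \eqref{eq:lambda} is Raimond's \cite{Rai}, and we combine Lyapunov functions as in \cite{HMS}.

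\section{Main results}

\subsection{Setup}

Fix $n,d\ge2$ and $\beta>0$, and let $M=(\S^{d-1})^n$. For $X=(x_1,\dots,x_n)\in M$ with empirical measure $\mu$, put
\[
\mathcal Z(g)=\int e^{\<g,y\>}\mu(\de y),\qquad F_X=\nabla\log\mathcal Z,\qquad m_A(x)=F_X(\beta Ax).
\]
As in \cite{KGR}, a layer with $H$ heads and residual scale $\eta$ acts by
\begin{equation}\label{eq:chain}
x_i^{\ell+1}=\mathsf N\Big(x_i^\ell+\frac\eta H\sum_{k=1}^HV_k^\ell\,m_{A_k^\ell}(x_i^\ell)\Big),\qquad \mathsf N(x)=\frac x{|x|},
\end{equation}
where the pairs $(V_k^\ell,A_k^\ell)$ are i.i.d. The value of $\mathsf N(0)$ is an arbitrary unit vector. Write $V=\bar V+\sigma U$ with $\bar V=\E V$, and set
\[
\alpha=\frac{\eta\sigma^2}H,\qquad h=\eta\alpha,\qquad t_L=\eta L,\qquad \tau_L=hL=\alpha t_L .
\]
We assume $h\le1$ throughout.

\begin{assumption}\label{ass}
For some $K\ge1$ the following hold.
\begin{enumerate}
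\item The entries of $U$ are independent, centered, of variance one, subGaussian with variance proxy $K$, and independent of $A$.
\item $A$ has moments of all orders, and its law is not carried by the zero set of a nonzero real analytic function.
\item $\|\bar V\|\le K\alpha$.
\end{enumerate}
\end{assumption}

Compared with \cite[Assumption~1]{KGR}, we add equal variances, a nondegeneracy condition on $A$, and (3). Condition (2) holds for $A=\E A+WW'^\top$ with $W,W'$ as in \cite{KGR} whenever their entries have densities. Condition (3) covers all centered laws, as well as the diffusive regime $\alpha\asymp1$, $\|\bar V\|\lesssim1$, in which drift and noise both survive. Under Assumption~\ref{ass}, our $\alpha$ agrees with that of \cite{KGR} up to a factor between $d-1$ and $d-1+K^2$.

\subsection{Homogenization}

Let $D=\bar V/\alpha$, $\theta=(U,A)$, and
\[
\bar\xi=D\,\E m_A,\qquad \xi_\theta=Um_A+\sqrt{h/H}\,D(m_A-\E m_A).
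\]
Then \eqref{eq:chain} reads $x_i\mapsto\mathsf N(x_i+\zeta_i)$, where
\begin{equation}\label{eq:zeta}
\zeta_i=h\bar\xi(x_i)+\sqrt{h/H}\sum_{k=1}^H\xi_{\theta_k}(x_i).
\end{equation}
With $\Pi_x=I-xx^\top$, the homogenized model is
\begin{equation}\label{eq:sde}
\de x_i=\Pi_{x_i}\bar\xi(x_i)\,\de\tau+\int\Pi_{x_i}\xi_\theta(x_i)\,\sW(\de\theta,\de\tau)-\tfrac12\E_\theta|\Pi_{x_i}\xi_\theta(x_i)|^2x_i\,\de\tau ,
\end{equation}
where $\sW$ is a cylindrical Wiener process on the $L^2$ space of the law of $\theta$. This is the equation of \cite[Theorem~1]{KGR} in the time $\tau=\alpha t$. For $X(0)=X^0$ we study
\[
\err_L(\varphi)=\big|\E\varphi(X^L)-\E\varphi(X(\tau_L))\big| .
\]
Times between two layers cost an additional $Ch\|\varphi\|_{C^2}$, by It\^o's formula. Finally, let
\[
\ee=h+s_3\sqrt{h/H},\qquad s_3=\max_{a,b}|\E U_{ab}^3| .
\]
Thus $\ee=\eta\alpha$ for symmetric entries, and $\ee=O(\eta)$ for bounded $\sigma$.

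\begin{theorem}\label{thm:general}
Under Assumption~\ref{ass}, for all $\varphi\in C^4(M)$, $X^0\in M$ and $L\ge1$:
\begin{enumerate}
\item[(i)] $\err_L(\varphi)\le C\|\varphi\|_{C^4}\,\ee\,(1+\tau_L)$;
\item[(ii)] if $\bar V=0$, then $\err_L(\varphi)\le C\|\varphi\|_{C^4}\,\ee\,\sqrt{1+\tau_L}$.
\end{enumerate}
The constant $C$ depends only on $n,d,\beta,K$ and the law of $A$.
\end{theorem}

The bound in \cite[Theorem~1]{KGR} is $Ce^{Ct_L}\eta(1+t_L)\max(1,\alpha)$. Its exponential factor is unavoidable if condition (3) is dropped.

\begin{proposition}\label{prop:ballistic}
Let $n=2$, $d=3$, $\bar V=\operatorname{diag}(1,2,0)$ and $\sigma=1$, and let $U,A$ be as in \eqref{eq:G} below. There are $\varphi\in C^\infty(M)$, $X^0\in M$ and $c>0$ such that, for all large $t$ and with $\eta=t/L$,
\[
\lim_{L\to\infty}\lim_{H\to\infty}\eta^{-1}\err_L(\varphi)\ge ce^{t/2}.
\]
\end{proposition}

\subsection{The Gaussian case}

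We now assume that
\begin{equation}\label{eq:G}\tag{G}
U_{ab}\sim\mathcal N(0,1),\qquad A=WW'^\top,\qquad W_{ab},W'_{ab}\sim\mathcal N(0,\sigma_A^2),
\end{equation}
all independent, with $\sigma_A>0$. Let $\Sigma\subset M$ be the set of configurations whose empirical measure is invariant under $x\mapsto-x$. It is empty if $n$ is odd. Define
\[
\Lambda(X)=\begin{cases}0&\text{if $n$ is odd or $d\le3$},\\ \log_+\big(1/\dist(X,\Sigma)\big)&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{thm:gauss}
Assume \eqref{eq:G} and $\bar V=0$. For all $\varphi\in C^4(M)$, $X^0\in M$ and $L\ge1$,
\[
\err_L(\varphi)\le C\|\varphi\|_{C^4}\,h\,\sqrt{1+\min\{\tau_L,\Lambda(X^0)\}},
\]
where $C$ depends only on $n,d,\beta,\sigma_A$.
\end{theorem}

For comparison, \cite[Corollary~1]{KGR} gives $Ce^{C\tau_L}\eta(1+t_L)\max(\eta,\alpha)$. The square root in Theorem~\ref{thm:gauss} reflects a real effect. Near an antipodal configuration, the network and the diffusion escape at rates that differ by $O(h)$. After time $\tau$ the discrepancy $h\tau$ must be compared with fluctuations of size $\sqrt\tau$.

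\begin{theorem}\label{thm:lower}
Assume \eqref{eq:G} and $\bar V=0$, with $n$ even and $d\ge4$. Fix $H$ and $s>0$, and let $L=\lfloor sh^{-3}\rfloor$ and $\varphi=\frac12(1+\<x_1,x_n\>)$. There are inputs $X^0\notin\Sigma$, depending on $h$, with $\Lambda(X^0)\asymp\tau_L$ and
\[
\lim_{h\to0}\err_L(\varphi)=\P(0\le Z\le c_*\sqrt s),\qquad Z\sim\mathcal N(0,1).
\]
The constant $c_*$ does not depend on $s$, and $c_*>0$ if $d\ne6$.
\end{theorem}

Since $h\sqrt{\tau_L}\to\sqrt s$, the bound of Theorem~\ref{thm:gauss} is attained up to a constant for $s\le1$. So for even $n$ and $d\ge4$, $d\ne6$, the approximation holds uniformly in the input up to depth $L$ if and only if $Lh^3\to0$.

\medskip
{\small\begin{center}
\begin{tabular}{c|c|c|c}
\textbf{Weights}&\textbf{Input}&\textbf{Error}&\textbf{Reference}\\\midrule
$\|\bar V\|\lesssim\alpha$&any&$\ee(1+\tau_L)$&Theorem~\ref{thm:general}\\
centered&any&$\ee\sqrt{1+\tau_L}$&Theorems~\ref{thm:general}, \ref{thm:lower}\\
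Gaussian&not in $\Sigma$&$h\sqrt{1+\Lambda(X^0)}$&Theorems~\ref{thm:gauss}, \ref{thm:lower}\\
Gaussian, $n$ odd or $d\le3$&any&$h$&Theorem~\ref{thm:gauss}
\end{tabular}
\end{center}}
\medskip

We do not track the dependence of the constants on $n,d,\beta$. We also do not know whether the linear growth in Theorem~\ref{thm:general}(i) is optimal, or whether the error is $O(h)$ at all depths for a fixed input in $\Sigma$ when $d\ge4$.

\subsection{Notation}
The semigroup and generator of \eqref{eq:sde} are $P_t$ and $\sL$, and $\sT$ is the transition operator of one layer. Except in Section~\ref{sec:ballistic}, $t$ is from now on the time variable of \eqref{eq:sde}. We write $\cH=\sL-\partial_t$ and $\bar x=\frac1n\sum x_i$. Constants $c,C>0$ may change from line to line, and are uniform in $h$, $H$ and $\|D\|\le K$.

\part{The homogenized model}

\section{Preliminaries}

\subsection{A module of vector fields}

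Let $\cC_0=\{(x,\dots,x)\}$ be the set of collapsed configurations. We attach to $X$ a frame $O\in SO(d)$ with $Oe_1=x_1$. Near $\cC_0$ put
\[
z_i=\Pi_{e_1}O^\top x_i,\qquad \eps=\Big(\sum_i|z_i|^2\Big)^{1/2},\qquad \omega_i=z_i/\eps .
\]
Using $(O,\eps,\omega)$ with $0\le\eps<\frac12$ as coordinates there turns the space of pairs $(O,X)$ into a compact manifold $\hM$ with boundary $\{\eps=0\}$. We call $\{\eps<\frac12\}$ the \emph{collar}, and extend $\eps$ smoothly, with values in $[\frac12,1]$ outside it. Let $\cR=C^\infty(\hM)$. Functions on $M$ are viewed as functions on $\hM$.

Let $\nu(X)=(\nu_q)$ be the vector of moments $\nu_q=\mu(q)$ of the odd monomials $q$ of degree less than $2n$, and let $\cI\subset\cR$ be the ideal they generate. By interpolation (Appendix~\ref{app}), $\mu(f)\in\cI$ whenever $f$ is smooth on $\hM\times\R^d$ and odd in its second variable. In particular $\Sigma=\{\nu=0\}$.

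Let $\cE$ be the $\cR$-module of all $(a_1,\dots,a_n)\in\cR^n$ that locally have the form
\begin{align}
a_i&=f_0(x_i)+\sum_q\nu_qf_q(x_i),\quad f_0\text{ odd},&&\text{in the interior of }\hM,\label{eq:E1}\\
a_i&=a_0+\eps f(\omega_i)&&\text{in the collar}.\label{eq:E2}
\end{align}
Here $a_0,f_0,f_q,f$ are smooth and may depend on the point of $\hM$. In the interior of the collar we have $\bar x\ne0$, and both forms describe all smooth functions of $x_i$. Let $\cM$ be the module of smooth vector fields $Y$ on $\hM$ with $(Yx_i)_i\in\cE^d$.

\begin{lemma}\label{lem:module}
\begin{enumerate}
\item[(a)] $\cE$ is finitely generated. It contains each coordinate of $(x_i)_i$, and the entrywise product of any three of its elements.
\item[(b)] For $Y\in\cM$ we have $Y\cE\subset\cE$, $Y\cI\subset\cI$ and $Y\eps\in\eps\cR$. Hence $\cM$ is closed under brackets and $[\cM,\eps\cM]\subset\eps\cM$.
\item[(c)] $(m_A(x_i))_i\in\cE^d$, and $(m_A(x_i)-x_1)_i\in\eps\cE^d$ in the collar. The coefficients on a fixed set of generators can be chosen with all derivatives polynomially bounded in $\|A\|$.
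\end{enumerate}
\end{lemma}

\begin{proof}
(a) By interpolation we may take $f_0,f_q,f$ to be polynomials of degree less than $2n$, and a partition of unity gives finite generation. Form \eqref{eq:E1} is stable under triple products. Form \eqref{eq:E2} is stable under all products, and includes every smooth function of $x_i$.

(b) In the interior, $(\nabla q(x_i)\cdot Yx_i)_i\in\cE$ for odd $q$, because $\nabla q$ is even. The average of the entries of an element of $\cE$ lies in $\cI$, so $Y\nu_q\in\cI$. The Leibniz rule now gives $Y\cE\subset\cE$. In the collar, $Y\in\cM$ is equivalent to $(Yz_i)_i\in\cE^{d-1}$. Since $z_1=0$, this means that $Yz_i=\eps f(\omega_i)$ with $f(0)=0$. Then $Y\eps\in\eps\cR$ and $Y\omega_i=f(\omega_i)-\omega_iY\eps/\eps$, which gives $Y\cE\subset\cE$ there.

(c) In the collar, $m_A(x_i)-x_1=\sum_j\pi_j(x_i)(x_j-x_1)$, where the attention weights $\pi_j$ are smooth and $x_j-x_1\in\eps\cR^d$. For the interior, write $F_X=F^o+F^e$ for the odd and even parts, and let $\check\mu$ be the reflection of $\mu$. A direct computation gives
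\[
2F^e(g)=\int\big(2y+F_X(-g)-F_X(g)\big)\frac{e^{\<g,y\>}}{\mathcal Z(g)+\mathcal Z(-g)}\,(\mu-\check\mu)(\de y).
\]
The fraction equals $\exp(\<g,y\>-\log(\mathcal Z(g)+\mathcal Z(-g)))$ and is at most $n$ at the points $\pm x_i$. We may therefore replace $\exp$ by a function with bounded derivatives. Only the odd part of the integrand contributes, so interpolation yields
\begin{equation}\label{eq:even}
F^e(g)=\sum_q\nu_q(X)F^q_X(g).
\end{equation}
Here $F^q_X(g)$ is even in $g$ and smooth in $(X,g)$, with polynomially bounded derivatives.
\end{proof}

For $\xi\in\cE^d$ define the horizontal lift $Y_\xi$ by
\[
Y_\xi x_i=\Pi_{x_i}\xi_i,\qquad Y_\xi O=(\xi_1x_1^\top-x_1\xi_1^\top)O .
\]
In the collar $(Y_\xi z_i)_i\in\cE^{d-1}$, so $Y_\xi$ is smooth up to the boundary and belongs to $\cM$. Every element of $\cM$ is the sum of some $Y_\xi$ and a \emph{vertical} field, which moves only the frame.

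We fix finitely many generators of $\cM$, called \emph{letters}. By the proof of (b), we can choose them so that near the boundary each letter is zero or is of one of two kinds:
\begin{itemize}
\item \emph{rigid}: a right-invariant field on $SO(d)$, or $E_1=-\eps\partial_\eps$;
\item \emph{shape}: $\sum_i\eps\,p(\omega_i)\,\partial_{z_i^a}$, for a nonconstant monomial $p$ and $2\le a\le d$.
\end{itemize}
Near the boundary, shape letters commute with rigid ones. For a word $I$, let $Y^I$ be the product of its letters, and put
\[
|f|_k^2=\sum_{1\le|I|\le k}(Y^If)^2,\qquad \|f\|_k=\sup_{\hM}\big(|f|+|f|_k\big).
\]
Shape letters are homogeneous of degree one in $z$. Hence, for $f\in C^k(M)$ and $|I|\le k$,
\begin{equation}\label{eq:words}
|Y^If|\le C\|f\|_{C^k},\qquad |Y^If|\le C\eps\|f\|_{C^k}\quad\text{if $I$ contains a shape letter.}
\end{equation}

\subsection{The generator}

For $\xi\in\cE^d$ set
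\[
\Hess f[\xi]=Y_\xi^2f-Y_{Y_\xi\xi-\<x,\xi\>\xi}f,
\]
with products taken entrywise. At each point this is a quadratic form in the coefficients of $\xi$ on the generators, and for functions on $M$ it is the Riemannian Hessian. So $\sL=Y_{\bar\xi}+\frac12\E\Hess[\xi_\theta]$ lifts the diffusion to $\hM$. Its coefficients are tangent to the boundary.

Only the covariance of $U$ enters $\sL$, so we may replace $U$ by $OUO^\top$ in $\xi_\theta$. Let $G_\theta=Y_{\xi_\theta}$ after this replacement. Then
\[
\sL=\tfrac12\E G_\theta^2+B,\qquad B\in\cM .
\]
Put $\Gamma(f)=\E(G_\theta f)^2$ and $\Gamma^+(f)=\Gamma(f)+\E\,\Gamma(G_\theta f)$.

For $a\ge2$, let $E_a$ be the left-invariant field $E_aO=O(e_ae_1^\top-e_1e_a^\top)$, $E_az=0$, in the collar. If $\xi_i=Ov$ for all $i$, and $y_i=O^\top x_i$, then
\[
Y_\xi z_i=(1-\<y_i,e_1\>)\Pi_{e_1}v-\<v,y_i\>z_i=-v_1z_i+\eps^2f(\omega_i).
\]
Thus $Y_{Ov}\equiv\sum_av_aE_a$ modulo $\eps\cM$. By Lemma~\ref{lem:module}(c), $\xi_\theta\equiv OUe_1$ and $\E\,G_\theta\xi_\theta\equiv-(d-1)x_1$ modulo $\eps\cE^d$. Moreover, the $U$-part of $\E\<x_i,\xi_\theta(x_i)\>\xi_\theta(x_i)$ is parallel to $x_i$, so its lift is zero. Therefore, in the collar and modulo $\eps\cM$,
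\begin{equation}\label{eq:collar}
G_\theta\equiv\sum_aU_{a1}E_a,\qquad B\equiv\frac{d-1}2E_1+\sum_a\<Dx_1,Oe_a\>E_a .
\end{equation}

Call a field \emph{driven} if it is locally an $\cR$-combination of fields $\E[\phi(\theta)G_\theta]$ with $\phi\in L^2$. For driven $Y,Y'$, the Cauchy--Schwarz inequality gives, locally,
\begin{equation}\label{eq:driven}
(Yf)^2+([Y,Y']f)^2\le C\,\Gamma^+(f).
\end{equation}

\begin{lemma}\label{lem:brackets}
For every $\eps_0>0$ we have $|f|_1^2\le C(\eps_0)\Gamma^+(f)$ on $\{\eps\ge\eps_0\}$. For a rigid letter $Y$ we have $(Yf)^2\le C(\Gamma^+(f)+\eps^2|f|_1^2)$ everywhere. Off $\cC_0$, the fields $Y_p$, for odd polynomial maps $p$, and $\nu_qY_v$, for $v\in\R^d$, are driven.
\end{lemma}

\begin{proof}
By \eqref{eq:collar}, $\E[U_{a1}G_\theta]\equiv E_a$ modulo $\eps\cM$. The fields $E_a$ and $[E_a,E_b]$, $a,b\ge2$, span $\mathfrak{so}(d)$. This proves the second claim.

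\subsubsection*{Step 1. Driven fields}
Fix $X_0\notin\cC_0$, and let $\mathcal O$ be the ring of germs of analytic functions at $X_0$. Let $\mathcal N\subset\mathcal O^n$ be the submodule generated by the vectors $(\E[\phi(A)\<v,m_A(x_i)\>])_i$, with $v\in\R^d$ and $\phi$ bounded and compactly supported. Averaging $G_\theta$ against $U_{ab}\phi(A)$ shows that $Y_{av}$ is driven for all $a\in\mathcal N$ and $v\in\R^d$.

By Krull's theorem (Appendix~\ref{app}), $\mathcal N$ is the common kernel of a family of linear functionals that depend on finite jets at $X_0$. Each of them, applied to $(\<v,m_A(x_i)\>)_i$, gives an analytic function of $A$ that vanishes almost surely, hence identically. So $\mathcal N$ contains all Taylor coefficients of this vector at $A=0$. Taking $A$ of rank one and polarizing, we get
\[
\operatorname{cum}_{j+1}\cdot\,(p(x_i))_i\in\mathcal N
\]
for every cumulant of $\mu$ of order $j+1$ and every homogeneous polynomial $p$ of degree $j$. Since $|x_i|=1$, the degrees $j-2,j-4,\dots$ are allowed too.

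At $X_0$ the function $\log\mathcal Z(g)+\log\mathcal Z(-g)$ is nonconstant and grows at most linearly, so it is not a polynomial. Hence there are nonzero cumulants of arbitrarily high even order, and $\mathcal N$ contains all odd polynomials. Odd moments lie in the ideal generated by odd cumulants, so $\nu_q(1,\dots,1)\in\mathcal N$. This proves the third claim.

\subsubsection*{Step 2. Brackets}
Take $p(x)=\Omega x$ with $\Omega$ skew. The bracket of two such fields differs from a field of the same kind by the curvature of the sphere, and these differences span the vertical fields. So vertical fields satisfy the bound in \eqref{eq:driven}.

Let $p$ be a homogeneous scalar polynomial of odd degree $j$, and let $v,v'\in\R^d$. Up to a vertical field, $[Y_v,Y_{pv'}]=Y_\xi$ with
\[
\xi=(\partial_vp)\,v'-p\,\big((j-1)\<x,v\>v'+\<x,v'\>v\big).
\]
We can exchange $v$ and $v'$, and $(j-1)^2\ne1$. By induction on $j$, the fields $Y_v$ and these brackets span all even polynomial fields, up to vertical ones. Finally,
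\[
\nu_q[Y_v,Y_{pv'}]=[\nu_qY_v,Y_{pv'}]+(Y_{pv'}\nu_q)Y_v,
\]
and the last field is driven because $Y_{pv'}\nu_q\in\cI$. So all generators of $\cM$ satisfy the bound in \eqref{eq:driven} near $X_0$. Compactness proves the first claim.
\end{proof}

\subsection{One layer}

The normalized step is itself the flow of a field in $\cM$. Let $\xi^j$ be generators of $\cE^d$. By Lemma~\ref{lem:module} there are $\vartheta_{jk}^l\in\cR$ with
\[
Y_{\xi^j}\xi^k+\<x,\xi^j\>\xi^k=\sum_l\vartheta^l_{jk}\xi^l .
\]
Write $\zeta=\sum_j\cc_j\xi^j$ at the current point $\widehat X\in\hM$, and solve
\begin{equation}\label{eq:ode}
\frac{\de\widehat X}{\de s}=\sum_j\cc_jY_{\xi^j},\qquad \frac{\de\cc_l}{\de s}=-\sum_{j,k}\vartheta_{jk}^l\cc_j\cc_k .
\end{equation}
If $|\cc(0)|$ is below a small constant, which we call a \emph{good step}, the solution exists on $[0,1]$ and $|\cc(s)|\le2|\cc(0)|$. The vector $\xi=\sum_j\cc_j\xi^j$ satisfies $\dot x_i=\Pi_{x_i}\xi_i$ and $\dot\xi_i=-\<x_i,\xi_i\>\xi_i$. By uniqueness, $x_i(s)=\mathsf N(x_i+s\zeta_i)$. We lift the chain to $\hM$ by $\widehat X(1)$ on good steps, and in any measurable way otherwise.

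\begin{lemma}\label{lem:step}
If the derivatives of $f$ along words are continuous on $\hM$, then
\begin{align}
|\sT f-f-h\sL f|+|\sT f-P_hf|&\le Ch\ee\|f\|_4,\label{eq:step1}\\
|\sT f-P_hf|&\le Ch\ee|f|_8+Ch^4\|f\|_8 .\label{eq:step2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:ode}, the $j$-th derivative of $f(\widehat X(s))$ is a form of degree $j$ in $\cc(s)$ whose coefficients are bounded by $C|f|_j$. At $s=0$ the first two derivatives are $Y_\zeta f$ and $\Hess f[\zeta]-2Y_{\<x,\zeta\>\zeta}f$.

By \eqref{eq:zeta}, $\cc=h\bar\cc+\sqrt{h/H}\sum_k\cc_{\theta_k}$. Here $\cc_\theta$ is centered, has all moments by Lemma~\ref{lem:module}(c), and is linear in $U$ up to a term of order $\sqrt{h/H}$. Therefore
\[
\E|\cc|^j\le C_jh^{j/2},\qquad \E\cc^{\otimes2}=h\E\cc_\theta^{\otimes2}+O(h^2),\qquad \E\cc^{\otimes3}=O(h\ee).
\]
In particular, bad steps contribute $O(h^4)$ to the probability and to every moment. The $U$-part of $\E\<x_i,\xi_\theta\>\xi_\theta$ is parallel to $x_i$, and the remaining part is $O(h)$. So the first two Taylor terms have expectation $h\sL f+O(h^2|f|_2)$, and the third has expectation $O(h\ee|f|_3)$.

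Taylor's formula with a remainder of order four gives \eqref{eq:step1}, since $P_hf=f+h\sL f+O(h^2\|f\|_4)$. A remainder of order eight, together with $P_hf=\sum_{j\le3}h^j\sL^jf/j!+O(h^4\|f\|_8)$, gives \eqref{eq:step2}.
\end{proof}

\section{Derivative estimates}

We treat two cases together. In the \emph{general case}, $\cW$ is the set of nonempty words made only of shape letters. In the \emph{centered case} $D=0$, $\cW$ is the set of words with at least one shape letter. In both cases, near the boundary, words in $\cW$ commute with the right-hand sides of \eqref{eq:collar}. In the centered case this is because left- and right-invariant fields commute.

We need a weight $w>0$ and an exponent $a\in[0,\frac12]$ such that
\begin{equation}\label{eq:weight}
\sL(1/w)\le-c\,\eps^a/w\quad\text{near the boundary}.
\end{equation}
By \eqref{eq:collar},
\begin{equation}\label{eq:logeps}
\sL\log\eps=g(x_1)+O(\eps),\qquad g(x)=-\tfrac{d-1}2-\<Dx,x\>,
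\end{equation}
and $\Gamma(\log\eps)=1+O(\eps)$. In the centered case, $w=\eps^{-1/2}$ and $a=0$ therefore work.

In the general case, solve the elliptic equation $\frac12\Delta\psi+\<Dx,\nabla\psi\>=\bar g-g$ on the sphere, where $\bar g$ is the mean of $g$ under the invariant measure. Then $r=\log\eps+\psi(x_1)$ satisfies
\[
\sL e^{ar}=ae^{ar}\big(\bar g+\tfrac a2(1+|\nabla\psi|^2)+O(\eps)\big).
\]
If $\bar g\ge-\frac18$, take $a=\frac12$ and $1/w=1-e^{ar}$. Otherwise take $a^{-1}=8(1+\|\nabla\psi\|_\infty^2)$ and $1/w=1+e^{ar}$. We extend $w$ smoothly away from the boundary so that $w\asymp1$. In both cases $w\ge c$, $\eps w\le C$ and $|w|_k\le C_kw$.

\begin{proposition}\label{prop:bernstein}
For each $k\ge1$ there is a quadratic form
\[
\Theta'_k(f)\asymp|f|_k^2+w\sum_{I\in\cW,\,|I|\le k}(Y^If)^2
\]
such that, with $\Theta_k(f)=f^2+\Theta_k'(f)$, every $u=P_tf$ with $f\in C^\infty(M)$ satisfies
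\begin{equation}\label{eq:bernstein}
\cH\,\Theta_k(u)\ge c\,\eps^a\,\Theta_k'(u).
\end{equation}
\end{proposition}

\begin{proof}
The function $u$ is smooth and $\cH u=0$. Put
\[
Q_j=|u|_j^2,\quad R_j=\sum_{|I|<j}\Gamma(Y^Iu),\quad T_j=\sum_{|I|<j}\Gamma^+(Y^Iu),\quad Z_j=T_j+\eps^2Q_j,
\]
where the sums include the empty word. For any time-independent differential operator $\mathsf D$,
\begin{equation}\label{eq:square}
\cH(\mathsf Du)^2=\Gamma(\mathsf Du)+2\,\mathsf Du\,[\sL,\mathsf D]u,
\end{equation}
and $[\sL,\mathsf D]=\E\big(G_\theta[G_\theta,\mathsf D]-\frac12[G_\theta,[G_\theta,\mathsf D]]\big)+[B,\mathsf D]$.

\subsubsection*{Step 1. Commutators}
Let $\cD_j$ be the $\cR$-span of the words of length $1,\dots,j$. Let $\cD_j^\circ$ be spanned by $\eps\cD_j$ and the words of $\cD_j$ that contain a rigid letter. It contains all nonempty words of length at most $j$ that are not in $\cW$. By \eqref{eq:collar} it also contains $G_\theta Y^I$ for $|I|<j$, and it is stable under commutators with $G_\theta$ and $B$.

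Modulo $\eps\cD_j$, the first rigid letter of a word can be moved to the front. So Lemma~\ref{lem:brackets} gives, for $\mathsf D\in\cD^\circ_j$,
\begin{equation}\label{eq:comm1}
|\mathsf Du|\le CZ_j^{1/2},\qquad |[\sL,\mathsf D]u|\le C(R_{j+1}+Z_j)^{1/2}.
\end{equation}
For $I\in\cW$ with $|I|\le j$, the commutators of $Y^I$ with $G_\theta$ and $B$ lie in $\eps\cD_j$. Hence
\begin{equation}\label{eq:comm2}
|[\sL,Y^I]u|\le C\eps(R_{j+1}+Q_j)^{1/2}.
\end{equation}

\subsubsection*{Step 2. The unweighted form}
For small $\delta>0$ let
\[
\Phi'=\sum_{j=1}^k(\delta^{3j-1}R_j+\delta^{3j}Q_j),\qquad \Phi=u^2+\Phi'.
\]
Constants in Steps 2 and 3 do not depend on $\delta$. The form $\Phi$ is a weighted sum of squares $(\mathsf Du)^2$. Let $\Psi$ be the corresponding sum of the terms $\Gamma(\mathsf Du)$. Then
\begin{align*}
\Psi&=R_1+\sum_{j=1}^k\big(\delta^{3j-1}(T_j-R_j)+\delta^{3j}(R_{j+1}-R_1)\big)\\
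&\ge\frac12\sum_{j=0}^k\delta^{3j}R_{j+1}+\frac12\sum_{j=1}^k\delta^{3j-1}T_j .
\end{align*}
We bound the commutator terms in \eqref{eq:square} by \eqref{eq:comm1} and \eqref{eq:comm2}. Those coming from $\delta^{3j}Q_j$ are at most $\delta^{3j}(\frac1{8}R_{j+1}+CT_j+C\eps Q_j)$. Those coming from $\delta^{3j-1}R_j$ are at most
\[
C\delta^{3j-1}R_j^{1/2}(R_{j+1}+Z_j)^{1/2}\le C\delta^{1/2}\big(\delta^{3j-3}R_j+\delta^{3j}(R_{j+1}+Z_j)\big).
\]
So for small $\delta$,
\begin{equation}\label{eq:Phi}
\cH\Phi\ge\tfrac12\Psi-C\eps\Phi'.
\end{equation}

\subsubsection*{Step 3. The weighted form}
Let $S=\sum_j\delta^{3j}\sum_{I\in\cW,|I|\le j}(Y^Iu)^2$, and let $\Psi_S$ be the corresponding sum of the terms $\Gamma(Y^Iu)$. By \eqref{eq:comm1} and Lemma~\ref{lem:brackets},
\begin{equation}\label{eq:absorb}
\Phi'\le C(S+\delta\Psi),\qquad wS\le C(\eps_0)\delta\Psi\quad\text{on }\{\eps\ge\eps_0\}.
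\end{equation}
The cross term in $\cH(wS)$ satisfies $|\E\,G_\theta w\,G_\theta S|\le w\Psi_S+S\Gamma(w)/w$. Also $\sL w-\Gamma(w)/w=-w^2\sL(1/w)$. So \eqref{eq:weight} and \eqref{eq:comm2} give, everywhere,
\[
\cH(wS)\ge(c\eps^a-C\eps)wS-C\eps w(\Psi+\Phi').
\]
Set $\Theta_k=\Phi+\kappa wS$, with $\kappa$ a small constant. By \eqref{eq:Phi} and \eqref{eq:absorb}, for small $\delta$,
\[
\cH\Theta_k\ge\tfrac14\Psi+(c\kappa\eps^a-C\eps)wS .
\]
Choose $\eps_0$ so that $C\eps\le c\kappa\eps^a/2$ for $\eps\le\eps_0$. Then choose $\delta$ so small that, by \eqref{eq:absorb}, $C\eps wS\le\Psi/8$ on $\{\eps\ge\eps_0\}$. We obtain $\cH\Theta_k\ge\frac18\Psi+\frac12c\kappa\eps^awS$, which implies \eqref{eq:bernstein}.
\end{proof}

By \eqref{eq:words}, $\Theta_k(u)$ and its derivatives along words extend continuously to the boundary, and $\Theta_k(f)\le C\|f\|_{C^k}^2$. It\^o's formula and \eqref{eq:bernstein} give $\Theta_k(P_tf)\le P_t\Theta_k(f)$. Hence
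\begin{equation}\label{eq:bounded}
\sup_{t\ge0}\|P_tf\|_k\le C\|f\|_{C^k}.
\end{equation}
In the centered case, put $\|f\|_{k,*}^2=\sup\Theta_k(f)$. Then $\cH\Theta_k\ge c(\Theta_k-\|f\|_\infty^2)$, so
\begin{equation}\label{eq:LY}
\|P_tf\|_{k,*}^2\le e^{-ct}\|f\|^2_{k,*}+\|f\|_\infty^2 .
\end{equation}

\part{Proofs}

\section{The homogenized model}

\subsection{Proof of Theorem~\ref{thm:general}}

We may assume that $\varphi$ is smooth, $\|\varphi\|_{C^4}\le1$ and $\ee\le1$. With $s_\ell=(L-\ell-1)h$,
\begin{equation}\label{eq:telescope}
\err_L(\varphi)\le\sum_{\ell<L}\E\big|(\sT-P_h)P_{s_\ell}\varphi\big|(X^\ell).
\end{equation}
Part (i) follows from \eqref{eq:step1} and \eqref{eq:bounded}. For (ii) we may assume $\tau_L\le\ee^{-2}$. The gain comes from the following energy estimate along the chain.

\begin{lemma}\label{lem:energy}
Let $D=0$, $f\in C^\infty(M)$, $\|f\|_{24,*}\le1$ and $Jh\le\ee^{-2}$. Then
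\[
h\sum_{\ell<J}\E\,|P_{(J-\ell-1)h}f|_8^2(X^\ell)\le C .
\]
\end{lemma}

\begin{proof}
Let $u(t)=P_tf$ and $\tau=Jh$, and write $\Theta_k(t)$ for $\Theta_k(u(t))$. By \eqref{eq:LY}, $\|u(t)\|_{24,*}\le C$. Let $k\in\{8,16\}$. From \eqref{eq:bernstein},
\[
P_h\Theta_k(t)-\Theta_k(t+h)\ge c\int_0^hP_s\Theta_k'(t+h-s)\,\de s\ge ch\,\Theta_k'(t+h).
\]
The last step uses $\cH\Theta_k'\ge-\Gamma(u)\ge-C\Theta_k'$. By \eqref{eq:comm2} we have $\|\sL u\|_{k,*}\le C\|u\|_{k+2,*}\le C$, so $\Theta'_k(t)\le2\Theta_k'(t+h)+Ch^2$.

In the centered case $\cW$ is stable under adding letters. Hence $|\Theta_k|_8\le C(\Theta'_{k+8}+|u|_8)$, and \eqref{eq:step2} gives
\[
ch\,\Theta'_k(t)\le\sT\Theta_k(t)-\Theta_k(t+h)+Ch\ee\big(\Theta'_{k+8}(t)+|u(t)|_8\big)+Ch^3 .
\]
Evaluate this at $X^\ell$ with $t=(J-\ell-1)h$, take expectations, and sum. The quantities $\mathcal S_k=h\sum_{\ell<J}\E\,\Theta_k'((J-\ell-1)h,X^\ell)$ then satisfy
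\[
\mathcal S_k\le C+C\ee\,\mathcal S_{k+8}+C\ee\sqrt{\tau\mathcal S_8}.
\]
Trivially $\mathcal S_8+\mathcal S_{24}\le C\tau\le C\ee^{-2}$. The case $k=16$ gives $\mathcal S_{16}\le C/\ee$. The case $k=8$ then gives $\mathcal S_8\le C+C\sqrt{\mathcal S_8}$, so $\mathcal S_8\le C$.
\end{proof}

It remains to lower the regularity from $24$ derivatives to four. Let $\varphi_0=0$. For $j\ge1$, let $\varphi_j$ be a mollification of $\varphi$ at scale $e^{-\gamma j}$, and put $g_j=\varphi_j-\varphi_{j-1}$. Then
\[
\|\varphi-\varphi_j\|_{C^4}\le C,\qquad\|\varphi-\varphi_j\|_{C^2}\le Ce^{-\gamma j},\qquad\|g_j\|_{C^{24}}\le Ce^{20\gamma j}.
\]
For a small constant $\gamma$, \eqref{eq:LY} gives
\begin{equation}\label{eq:pieces}
\|P_t(\varphi-\varphi_j)\|_4+\|P_tg_j\|_{24,*}\le Ce^{-\gamma j}\qquad(t\ge j).
\end{equation}
Insert $P_t\varphi=P_t(\varphi-\varphi_{\lfloor t\rfloor})+\sum_{1\le j\le t}P_tg_j$ in \eqref{eq:telescope}. Apply \eqref{eq:step1} to the first term and \eqref{eq:step2} to the others. Since $h^3\tau_L\le\ee$, we get
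\begin{equation}\label{eq:main}
\err_L(\varphi)\le C\ee+C\ee\sum_{j\ge1}\ h\sum_{\ell:\,s_\ell\ge j}\E|P_{s_\ell}g_j|_8(X^\ell).
\end{equation}
Apply Lemma~\ref{lem:energy} to $P_sg_j$, where $s$ is the first multiple of $h$ with $s\ge j$. By the Cauchy--Schwarz inequality, for every $T\ge0$,
\begin{equation}\label{eq:early}
h\sum_{\ell:\,s_\ell\ge j,\ \ell h\le T}\E|P_{s_\ell}g_j|_8(X^\ell)\le Ce^{-\gamma j}\sqrt{1+T}.
\end{equation}
Taking $T=\tau_L$ proves (ii).\qed

\subsection{Proof of Proposition~\ref{prop:ballistic}}\label{sec:ballistic}

Here $t=\eta L$ is the original time. For two tokens and $A$ symmetric in law, $\E m_A=\bar x$. As $H\to\infty$, the chain therefore tends to the scheme $x_i'=\mathsf N(x_i+\eta\bar V\bar x)$, and the diffusion to the solution of $\dot x_i=\Pi_{x_i}\bar V\bar x$.

Write $x_i=\mathsf N(1,a_i,c_i)$ and $\varrho_i=|(1,a_i,c_i)|/|(1,a_j,c_j)|$, where $j$ is the other token. The scheme becomes
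\[
(a_i',c_i')=\frac{(a_i+\eta(a_i+\varrho_ia_j),\,c_i)}{1+\frac\eta2(1+\varrho_i)} .
\]
For the ODE the origin is a saddle. The variable $s=a_1+a_2$ has rate $1$, and $b=a_1-a_2$, $c_1$, $c_2$ have rate $-1$. Put $p=\frac12(c_1^2-c_2^2)b$. When $s$ is of third order in $(b,c)$, we have, up to terms of fourth order,
\[
s'=\frac{1+2\eta}{1+\eta}\,s-\frac{\eta(3+2\eta)}{2(1+\eta)^2}\,p,\qquad p'=\frac p{(1+\eta)^3}.
\]
So the local stable manifold of the ODE is the zero set of a smooth function $\varphi=s-\frac38p+O(|(b,c)|^4)$. Along the ODE, $\dot\varphi=\lambda\varphi$, with $\lambda$ smooth and $\lambda(0)=1$. Along the scheme,
\[
\varphi(X')=(1+\eta\lambda(X))\varphi(X)+\eta^2e(X)+O(\eta^3),
\]
and the formulas for $s'$ and $p'$ give $e=-\frac58p+O(|(b,c)|^4)$ on the stable manifold.

For $X^0$ on this manifold and close to the origin, $\varphi(X(t))=0$. Writing $I(t)=\int_0^t\lambda(X(r))\,\de r$, we have
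\[
\lim_{L\to\infty}\eta^{-1}\varphi(X^L)=e^{I(t)}\int_0^te^{-I(r)}e(X(r))\,\de r .
\]
The integral converges as $t\to\infty$. If its limit vanished for all such $X^0$, differentiating along the flow would give $e\equiv0$ on the stable manifold, which is false. Since $I(t)/t\to1$, the claim follows after cutting off $\varphi$.\qed

\section{The Gaussian case}

We assume \eqref{eq:G} and $\bar V=0$, so that $\ee=h$.

\subsection{Preliminary lemmas}

Given $W$, the vectors $W'^\top x$ and $W'^\top x'$ are Gaussian with correlation $\<x,x'\>$. Mehler's formula gives
\[
\E\<m_A(x),m_A(x')\>=\sk_X(\<x,x'\>),\qquad \sk_X(r)=\sum_{j\ge0}c_j(X)r^j,\quad c_j\ge0 .
\]
The fields $UF^o(\beta Ax)$ and $UF^e(\beta Ax)$ are odd and even under $A\mapsto-A$. They are therefore driven by independent parts $\sW^o$ and $\sW^e$ of the noise.

On $\Sigma$ we have $F^e=0$. So $\Sigma$ is invariant, and the relations $x_i=\pm x_j$ do not change in time there. Only odd $j$ occur in $\sk_X$, and $c_j>0$ for some $j\ge3$ because $F_X$ is bounded and nonconstant. On $\Sigma$ define
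\begin{equation}\label{eq:lambda}
\lambda(X)=\tfrac{d-3}2\,\sk_X'(1)-\tfrac{d-1}2\,\sk_X(1).
\end{equation}

Let $\cA\subset\Sigma$ be the set of configurations with half of the tokens at some point $y$ and half at $-y$. There $F_X(g)=y\tanh\<g,y\>$. With $s=\beta\sigma_A|W^\top y|$ and an independent $Z\sim\mathcal N(0,1)$, put
\[
\bar p=\sk_X(1)=\E\tanh^2(sZ),\qquad \bar q=1+\sk_X'(1)=1+\E\,s^2\sech^4(sZ),
\]
and $\lambda_*=\frac{d-3}2\bar q-\frac{d-1}2\bar p$.

\begin{lemma}\label{lem:sign}
We have $\bar q\ge1+\bar p$ and $\bar q>3\bar p$. Hence $\lambda_*>0$ for $d\ge4$, while $\lambda_*<0$ for $d\le3$.
\end{lemma}

\begin{proof}
Condition on $s$ and let $f(z)=\tanh(sz)$. The first inequality is the Gaussian Poincar\'e inequality. The function $\phi=3z-z^3$ is positive on $(0,1]$ and satisfies $\phi''-z\phi'=-3\phi$ and $\phi(0)=\phi'(1)=0$. Integration by parts gives
\[
\E\big[(f'^2-3f^2)1_{|Z|\le1}\big]=\E\big[\phi^2((f/\phi)')^21_{|Z|\le1}\big]\ge0 .
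\]
Since $|f|\le1$ and $\P(|Z|>1)<\frac13$, we get $1+\E f'^2>3\E f^2$.
\end{proof}

Now let $(\mathbf v_i(t))_i$ solve the linearization of \eqref{eq:sde} along a solution in $\Sigma$. For a token $y$, put $v_y=\frac1n\sum_{j:\,x_j=\pm y}\mathbf v_j$.

\begin{lemma}\label{lem:linear}
If $v=v_y$ is nonzero, then
\begin{equation}\label{eq:logv}
\de\log|v|=\lambda(X)\,\de t+\de N+\de N'+\tfrac{d-3}2\,\de\<N'\>,
\end{equation}
where $N,N'$ are orthogonal local martingales and $\de\<N\>=(\sk_X(1)+\sk_X'(1))\,\de t$. On $\cA$ we have $\<N'\>_t=t$, so the drift is $\lambda_*$. If $x_i=x_j$, then $v=\mathbf v_i-\mathbf v_j$ satisfies \eqref{eq:logv} with $N'=0$.

If $d\ge4$ and $X(0)$ follows an ergodic invariant law on $\Sigma$, then almost surely $\liminf_{t\to\infty}t^{-1}\log|v_y(t)|>0$ whenever $v_y$ is nonzero at the starting time.
\end{lemma}

\begin{proof}
Let $\Xi(x)$ be the odd noise field, whose covariance is $\sk_X(\<x,x'\>)I_d\,\de t$. The variations with respect to $X$ of the odd noise and of the It\^o drift are odd functions of the token, so they cancel in $v_y$. Hence
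\[
\de v=\Pi_y\partial_v\de\Xi(y)-\<y,\de\Xi(y)\>v-\<v,\de\Xi(y)\>y-\tfrac{d-1}2\sk_X(1)v\,\de t+\varsigma\,\Pi_y\de B .
\]
The last term is the variation of the even noise. It is isotropic, with an adapted amplitude $\varsigma$ and a Brownian motion $B$ independent of $\sW^o$. It cancels in $\mathbf v_i-\mathbf v_j$. On $\cA$ the variation of $F^e$ is the constant $v$, so $\varsigma=|v|$. The increments $\de\Xi(y)$ and $\partial_v\de\Xi(y)$ are uncorrelated, with covariances $\sk_X(1)I_d\,\de t$ and $\sk_X'(1)|v|^2I_d\,\de t$. It\^o's formula gives \eqref{eq:logv} with $\de\<N'\>=\varsigma^2|v|^{-2}\de t$.

Let $d\ge4$, and let $\pi$ be the ergodic law. If $\pi$ is carried by $\cA$, apply Lemma~\ref{lem:sign}. Otherwise, some overlap $R=\<x_i,x_j\>$ satisfies $|R|<1$ almost surely. The process $N'+\frac{d-3}2\<N'\>$ is a time-changed Brownian motion with positive drift, so it is bounded below. Thus $v$ never vanishes, and it suffices to prove $\int\lambda\,\de\pi>0$.

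The overlap has drift $(d-2+R^2)\sk_X(R)-(d-1)R\,\sk_X(1)$, and $\Gamma(R)=2(1-R^2)(\sk_X(1)-R\,\sk_X(R))$. For $f=\frac12\log(1-R^2)$ this gives
\[
\sL f=(d-3)\frac{\sk_X(1)-R\,\sk_X(R)}{1-R^2}-(d-2)\sk_X(1).
\]
Both $\sL f$ and $\Gamma(f)$ are bounded on $\Sigma$, and $f(X(t))/t\to0$ in probability by stationarity. So $\int\sL f\,\de\pi=0$. Finally,
\[
\lambda-\sL f=(d-3)\sum_{j\text{ odd}}c_j\Big(\frac{j+1}2-(1+R^2+\dots+R^{j-1})\Big)>0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:repel}
Let $n$ be even and $d\ge4$. There are $T,b>0$ and $\gamma<1$ such that $\mathcal V=|\nu|^{-b}$ satisfies $P_T\mathcal V\le\gamma\mathcal V+C$ on $M\setminus\Sigma$.
\end{lemma}

\begin{proof}
\emph{Step 1. A linear equation for $\nu$.}
By It\^o's formula, interpolation and \eqref{eq:even},
\begin{equation}\label{eq:nu}
\de\nu=\mathsf A(X)\nu\,\de t+\int\mathsf B^o_\theta(X)\nu\,\de\sW^o+\int\mathsf B^e_\theta(X)\nu\,\de\sW^e .
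\end{equation}
The coefficients are smooth matrices. The matrix $\mathsf A$ is $\sk_X(1)$ times a constant matrix, and
\[
\mathsf B^e_\theta(X)\nu=\nu'_X\Big[\Big(\Pi_{x_i}U\sum_q\nu_qF_X^q(\beta Ax_i)\Big)_i\Big],
\]
where $\nu_X'$ is the differential of $X\mapsto\nu(X)$. We regard \eqref{eq:nu} as an equation for an arbitrary vector $\nu$. Then $(X,\nu/|\nu|)$ is a Feller process on a compact space. The drift $g(X,\nu/|\nu|)$ of $\log|\nu|$ is continuous, and its quadratic variation has bounded rate.

Let $\mathcal B$ be the set of limit points of $(X,\nu(X)/|\nu(X)|)$ as $X\notin\Sigma$ approaches $\Sigma$. It is compact and invariant. We claim that $\int g\,\de\hat\pi>0$ for every ergodic law $\hat\pi$ on $\mathcal B$.

\emph{Step 2. An invariant subspace.}
For $X\in\Sigma$ we have $\nu_X'[\mathbf v]=(\sum_y\nabla q(y)\cdot v_y)_q$, where the sum runs over the distinct pairs $\pm y$ of tokens. The test polynomials $\<v_y,x\>\prod_{y'\ne\pm y}(1-\<x,y'\>^2)$ show that
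\begin{equation}\label{eq:inj}
|v_y|\le C(X)\,|\nu'_X[\mathbf v]|,\qquad C(X)<\infty .
\end{equation}
Let $\mathcal F_X$ be the range of $\nu_X'$. Differentiating \eqref{eq:nu} in the initial condition at a point of $\Sigma$ shows that $\nu'_{X(t)}[\mathbf v(t)]$ solves \eqref{eq:nu}. The same argument applies to the system with the even noise switched off. This system has the same paths on $\Sigma$, and its version of \eqref{eq:nu} on $\Sigma$ is \eqref{eq:nu} without the last term. So the fundamental matrix $\mathsf R_t$ of the latter equation maps $\mathcal F_{X(0)}$ onto $\mathcal F_{X(t)}$. Since $\mathsf B^e_\theta(X)$ takes values in $\mathcal F_X$, variation of constants gives, on $\Sigma$,
\begin{equation}\label{eq:coset}
\nu_t\in\mathsf R_t\nu_0+\mathcal F_{X(t)} .
\end{equation}

For $(X,\nu)\in\mathcal B$, the function $\sum_q\nu_qF_X^q$ is not identically zero. Otherwise, along a sequence $X_k$ defining the limit point, all odd cumulants would be $o(|\nu(X_k)|)$ by \eqref{eq:even}. The same would then hold for the odd moments, which is absurd. Since $Ay$ has full support, \eqref{eq:inj} implies $\E|\mathsf B^e_\theta(X)\nu|^2>0$.

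\emph{Step 3. Proof of the claim.}
Suppose that $\int g\,\de\hat\pi\le0$, and start from $\hat\pi$. Then $\lim t^{-1}\log|\nu_t|\le0$ almost surely. Let $\tilde\nu$ be the solution obtained by changing the sign of $\sW^e$ on $[0,s]$. It has the same law as $\nu$ and lies over the same path $X(t)$. So $\limsup t^{-1}\log|\nu_t-\tilde\nu_t|\le0$.

By \eqref{eq:coset}, $\nu_s-\tilde\nu_s\in\mathcal F_{X(s)}$. For small $s$ this vector is nonzero with positive probability, since its second moment is $4s\,\E|\mathsf B^e_\theta\nu_0|^2+o(s)$. For $t\ge s$ we then have $\nu_t-\tilde\nu_t=\nu'_{X(t)}[\mathbf v(t)]$, with some $v_y(s)\ne0$. By Lemma~\ref{lem:linear}, $v_y(t)$ grows exponentially. As $C(X(t))$ is stationary, this contradicts \eqref{eq:inj}.

\emph{Step 4. Conclusion.}
Limits of time averages are invariant laws on $\mathcal B$. By the claim and ergodic decomposition, there is therefore $T$ such that $\E\int_0^Tg\,\de t>0$ from every point of $\mathcal B$. By continuity and compactness, $\E\log|\nu(X(T))|\ge\log|\nu(X)|+c$ for all $X\notin\Sigma$ close to $\Sigma$. The increment of $\log|\nu|$ has uniformly bounded exponential moments. Hence $P_T\mathcal V\le(1-cb+Cb^2)\mathcal V$ near $\Sigma$, and $P_T\mathcal V\le C$ elsewhere. Take $b$ small.
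\end{proof}

Let $\cK=\cC_0\cup\cA$ if $n$ is even and $d\le3$, and $\cK=\cC_0$ otherwise. Each component $\cC$ of $\cK$ is a sphere $\{(\iota_1y,\dots,\iota_ny)\}$, with signs $\iota_i$ and $\iota_1=1$. Every field in $\cM$ is tangent to it.

\begin{lemma}\label{lem:stable}
There are $p\in(0,\frac14]$ and continuous functions $\varpi_\cC\asymp\dist(\cdot,\cC)^p$, with values in $[0,1]$, such that the sets $\{\varpi_\cC<1\}$ have disjoint closures. On $\{0<\varpi_\cC<1\}$ the function $\varpi_\cC$ is smooth, and for small $h$
\[
|\varpi_\cC|_k\le C_k\varpi_\cC,\qquad\sL\varpi_\cC\le-c\varpi_\cC,\qquad \sT\varpi_\cC\le(1-ch)\varpi_\cC .
\]
In particular $P_t\varpi_\cC\le\varpi_\cC$ and $\sT\varpi_\cC\le\varpi_\cC$ on $M$.
\end{lemma}

\begin{proof}
We first find $\rho=\log\dist(\cdot,\cC)+O(1)$ near $\cC$, with bounded derivatives along words, such that $\sL\rho\le-c$. For $\cC_0$ take $\rho=\log\eps$ and use \eqref{eq:logeps}.

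For $\cC\subset\cA$, the normal part $\mathbf v^\perp$ of $\mathbf v$ is determined by $v_y$ and the differences $\mathbf v_i-\mathbf v_j$ within each cluster. By Lemma~\ref{lem:linear}, the logarithms of their norms are Brownian motions with constant negative drifts, since $d\le3$. Taking a small moment shows that $\E\log|\mathbf v^\perp(T)|\le\log|\mathbf v^\perp(0)|-1$ for a large $T$.

In polar coordinates around $\cC$, the function $g=\sL\log\dist(\cdot,\cC)$ is smooth up to radius zero. At radius zero it is the drift of $\log|\mathbf v^\perp|$. There put $\psi=\int_0^T(1-t/T)P_tg\,\de t$, where $P_t$ acts through the linearized flow, and extend $\psi$ smoothly. Then $\rho=\log\dist(\cdot,\cC)+\psi$ has $\sL\rho=T^{-1}\int_0^TP_tg\,\de t\le-1/T$ at radius zero, so $\sL\rho\le-c$ nearby.

For small $p$ we get $\sL e^{p\rho}\le-ce^{p\rho}$. Let $\varpi_\cC=\min(1,Re^{p\rho})$ near $\cC$, with $R$ large, and $\varpi_\cC=1$ elsewhere.

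It remains to bound $\sT\varpi_\cC$. Along a good step, $e^{p\rho}$ changes by a bounded factor. So the expansion in Lemma~\ref{lem:step} bounds the contribution of good steps by $(1-ch+Ch^{3/2})\varpi_\cC$. For any step $X\mapsto X'$,
\[
\dist(X',\cC)\le C\max_i\frac{|x_i-\iota_ix_1|+|\zeta_i-\iota_i\zeta_1|}{|x_1+\zeta_1|}.
\]
The numerator has expectation $O(\dist(X,\cC))$, because $\zeta_i=\iota_i\zeta_1$ on $\cC$. Given the matrices $A_k$, the vector $\zeta_1$ is an isotropic Gaussian in dimension at least two, so $\E|x_1+\zeta_1|^{-1}\le C$. As $p\le\frac14$, it follows that $\E\varpi_\cC(X')^2\le C\varpi_\cC(X)^2$. Bad steps have probability $O(h^4)$, so they contribute $O(h^2\varpi_\cC)$.
\end{proof}

Put $\varpi=\min_\cC\varpi_\cC$. It satisfies $P_t\varpi\le\varpi$.

\begin{proposition}\label{prop:collapse}
For all $X\in M$ and $t\ge0$, we have $P_t\varpi(X)\le Ce^{C\Lambda(X)-ct}$.
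\end{proposition}

\begin{proof}
Let $T$ and $\mathcal V$ be as in Lemma~\ref{lem:repel} if $n$ is even and $d\ge4$. Otherwise let $T=1$ and $\mathcal V=0$.

Let $X\notin\Sigma\cup\cC_0$. Choose a unit vector $v$ such that $\pm v$ are not tokens and $\<\bar x,v\>\ge0$. The flow of $\Pi_xv$ carries $X$ towards $\cC_0$. It strictly increases $\<\bar x,v\>$, so it avoids $\Sigma$. If $X\in\Sigma$, the flow of $\<x,v\>\Pi_xv$ carries $X$ towards $\cA$ for generic $v$. By Lemma~\ref{lem:brackets}, both fields are driven along these paths. By Girsanov's theorem, adding a large multiple of such a field, cut off near the path, is an equivalent change of measure. So from any $X$ with $\mathcal V(X)<\infty$, the diffusion enters $\{\varpi<1\}$ before time $T$ with positive probability. With Lemma~\ref{lem:stable}, this gives $P_T\varpi(X)<\varpi(X)$ if $X\notin\cK$.

Near $\cK$, the probability of leaving $\{\varpi<1\}$ before time $T$ is $O(\varpi^2)$, since $\sL\varpi^2\le C\varpi^2$. So $P_T\varpi\le e^{-cT}\varpi+C\varpi^2$. By compactness, for each $R$ there is $\gamma_R<1$ with $P_T\varpi\le\gamma_R\varpi$ on $\{\mathcal V\le R\}$.

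Let $\mathcal U=\sqrt{\varpi(1+\kappa\mathcal V)}$. By the Cauchy--Schwarz inequality,
\[
(P_T\mathcal U)^2\le P_T\varpi\cdot(1+\kappa\gamma\mathcal V+\kappa C).
\]
Take $R=2C/(1-\gamma)$, and then $\kappa>0$ with $\gamma_R(1+\kappa C)<1$. Considering $\{\mathcal V\le R\}$ and $\{\mathcal V>R\}$ separately, we get $P_T\mathcal U\le\gamma'\mathcal U$ with $\gamma'<1$. Finally $\varpi\le\mathcal U$, and $\mathcal U\le Ce^{C\Lambda}$ by the \L ojasiewicz inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gauss}}

Let $\|\varphi\|_{C^4}\le1$ and $\Lambda_1=1+\Lambda(X^0)$. In view of Theorem~\ref{thm:general}(ii), it suffices to prove $\err_L(\varphi)\le Ch\sqrt{\Lambda_1}$. We may assume that $h\sqrt{\Lambda_1}$ is small.

\subsubsection*{Step 1. Near the attracting set}
For a function $f$ on $M$, let $\bar f_\cC$ be its uniform average over $\cC$. We claim that
\begin{align}
|P_tf-\bar f_\cC|&\le C\|f\|_{C^2}(\varpi_\cC+e^{-ct}),\label{eq:near1}\\
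|\sT^\ell f-\bar f_\cC|&\le C\|f\|_{C^4}(\varpi_\cC+e^{-c\ell h}+h).\label{eq:near2}
\end{align}
Let $\phi$ be the restriction of $f$ to $\cC\cong\S^{d-1}$, so that $|f(X)-\phi(x_1)|\le C\|f\|_{C^1}\varpi_\cC$. Let $\sk_\cC>0$ be the constant value of $\sk_X(1)$ on $\cC$, and put $\phi_t=e^{t\sk_\cC\Delta/2}\phi$. Then $\|\phi_t-\bar f_\cC\|_{C^k}\le Ce^{-ct}\|f\|_{C^k}$, and
\[
\cH\phi_t(x_1)=\tfrac12(\sk_X(1)-\sk_\cC)\Delta\phi_t(x_1)=O\big(e^{-ct}\|f\|_{C^2}\varpi_\cC\big).
\]
It\^o's formula and $P_t\varpi_\cC\le\varpi_\cC$ give \eqref{eq:near1}. Telescoping, \eqref{eq:step1} and $\sT\varpi_\cC\le\varpi_\cC$ give \eqref{eq:near2}.

\subsubsection*{Step 2. A refined error bound}
Apply \eqref{eq:near1} to the functions $g_j$ of \eqref{eq:pieces}. The function $\varpi_\cC$ changes by a bounded factor along the flow of a letter for unit time. We may therefore apply Landau's inequality eight times, using \eqref{eq:pieces} for the higher derivatives. With $b=2^{-8}$ this gives
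\[
|P_tg_j|_8\le Ce^{-\gamma j}(\varpi+e^{-ct})^b\qquad(t\ge j).
\]
By \eqref{eq:main} and \eqref{eq:early}, for $\tau_L\le h^{-2}$ and any $T\ge0$,
\begin{equation}\label{eq:refined}
\err_L(\varphi)\le Ch\Big(\sqrt{1+T}+h\sum_{T\le\ell h\le\tau_L}\big(\E\varpi(X^\ell)\big)^b\Big).
\end{equation}

Choose a smooth function $\chi$ with $1_{\{\varpi=1\}}\le\chi\le2\varpi$. Lemma~\ref{lem:stable} gives $\sT\varpi\le(1-ch)\varpi+ch\chi$ on $M$. Iterating and using Proposition~\ref{prop:collapse}, we find
\begin{equation}\label{eq:chaincollapse}
\E\varpi(X^\ell)\le Ce^{C\Lambda_1-c\ell h}+\max_{j<\ell}\err_j(\chi).
\end{equation}

\subsubsection*{Step 3. Moderate depth}
Let $\tau_*=\ell_*h$ be the first multiple of $h$ above $C_0(\Lambda_1+\log(1/h))$, with $C_0$ large. Then $2\tau_*\le h^{-2}$. Suppose that $\tau_L\le2\tau_*$.

If $\Lambda_1\ge\log(1/h)$, the desired bound is Theorem~\ref{thm:general}(ii). Otherwise $\tau_*\le C\log(1/h)$, and the same theorem gives $\err_j(\chi)\le Ch\sqrt{\log(1/h)}$ for $jh\le2\tau_*$. By \eqref{eq:chaincollapse}, the second term in the parentheses of \eqref{eq:refined} is then bounded for $T=C\Lambda_1$. This proves the desired bound for $\tau_L\le2\tau_*$.

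Applying this bound to $\chi$ in \eqref{eq:chaincollapse}, we also obtain
\begin{equation}\label{eq:collapsed}
\E\varpi(X^{\ell_*})+\E\varpi(X(\tau_*))\le Ch\sqrt{\Lambda_1}.
\end{equation}

\subsubsection*{Step 4. Large depth}
Let $\tau_L>2\tau_*$. Choose $\bar\varphi$ with $\|\bar\varphi\|_{C^4}\le C$ that equals $\bar\varphi_\cC$ on each set $\{\varpi_\cC<1\}$. By Step 1, both $\sT^{L-\ell_*}\varphi$ and $P_{\tau_L-\tau_*}\varphi$ are within $C(\varpi+h)$ of $\bar\varphi$. The Markov property, \eqref{eq:collapsed} and Step 3 give
\[
\err_L(\varphi)\le\err_{\ell_*}(\bar\varphi)+Ch\sqrt{\Lambda_1}\le Ch\sqrt{\Lambda_1}.\qed
\]

\subsection{Proof of Theorem~\ref{thm:lower}}

Put the first $n/2$ tokens at $x$ and the others at $x'$. Both dynamics preserve this form, and
\[
m_A(y)=\tfrac{x+x'}2+\tfrac{x-x'}2\tanh\big(\beta\<Ay,\tfrac{x-x'}2\>\big).
\]
Let $\rho=\log|x+x'|$, and start from $\rho=-\lambda_*\tau_L$. Since $\dist(X,\Sigma)\asymp|x+x'|$, we have $\Lambda(X^0)\asymp\tau_L$.

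\subsubsection*{Step 1. A random walk}
We condition on the event that all the matrices $U,W,W'$ in the $L$ layers have norm at most $h^{-1/100}$. Its complement has probability smaller than any power of $h$. On this event, each layer is a map of $(x,x')$ that is $C^2$-close to the identity and preserves $\{x'=-x\}$. Let $e$ be the direction of $\Pi_x(x+x')$. Linearizing at $x'=-x$, the increment of $\rho$ is $\Upsilon+O(e^\rho)$, where
\[
\Upsilon=\log|(x+\zeta)\wedge(e+\zeta')|-2\log|x+\zeta|,
\]
\[
\zeta=\sqrt{h/H}\sum_kU_kx\tanh a_k,\qquad\zeta'=\sqrt{h/H}\sum_kU_k(e+b_kx\sech^2a_k),
\]
with $a_k=\beta\<A_kx,x\>$ and $b_k=\beta\<A_ke,x\>$. By rotation invariance, the variables $\Upsilon$ of successive layers are i.i.d.

\subsubsection*{Step 2. The mean increment}
We may ignore the conditioning when computing moments. Given the $A_k$, the rows of $(\zeta,\zeta')$ are independent centered Gaussians with covariance $h\mathsf S$, where $\mathsf S=\big(\begin{smallmatrix}p&r\\r&q\end{smallmatrix}\big)$ and
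\[
p=\tfrac1H\textstyle\sum_k\tanh^2a_k,\qquad q=1+\tfrac1H\sum_kb_k^2\sech^4a_k,\qquad r^2\le pq .
\]
Thus $\E p=\bar p$, $\E q=\bar q$ and $0\le p\le1$.

For $Y\in\R^{d\times m}$ and an $m\times m$ covariance $\mathsf S$, let $f(Y)=\frac12\log\det(Y^\top Y)$ and $\mathcal L=\frac12\sum_{a,b}\mathsf S_{ab}\<\nabla_a,\nabla_b\>$, where $\nabla_a$ acts on the $a$-th column. Expanding $Y^\top Y$ to second order gives $\mathcal Lf=\frac{d-m-1}2\tr(\mathsf S(Y^\top Y)^{-1})$ and, at $Y^\top Y=I$,
\[
\mathcal L^2f=\tfrac{d-m-1}2\big((\tr\mathsf S)^2-(d-m-2)\tr\mathsf S^2\big).
\]
We apply this with $m=2$ and $m=1$. The result is
\[
\E\Upsilon=\lambda_*h+\lambda_1h^2+O(h^{5/2}),\qquad\operatorname{Var}\Upsilon\sim(\bar p+\bar q)h,\qquad\E|\Upsilon|^3=O(h^{3/2}),
\]
where
\[
4\lambda_1=\E\big[(d^2-4d+1)p^2+2(d-3)pq-(d-3)(d-5)q^2-2(d-3)(d-4)r^2\big].
\]
For $d=4$ the bracket is $(p+q)^2$, and for $d=5$ it is $6p^2+4(pq-r^2)$. So $\lambda_1>0$ in these cases. For $d\ge7$ we have $\frac{d^2-4d+1}{(d-3)(d-5)}=1+\frac1{d-3}+\frac3{d-5}\le\frac{11}4$. Hence
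\[
\frac{-4\lambda_1}{(d-3)(d-5)}\ge\E\big[(q-p/2)^2-3p^2\big]\ge(\bar q-\bar p/2)^2-3\bar p .
\]
The last expression is positive by Lemma~\ref{lem:sign}: use $\bar q\ge1+\bar p$ if $\bar p\le\frac12$, and $\bar q>3\bar p$ otherwise. So $\lambda_1\ne0$ for $d\ne6$.

\subsubsection*{Step 3. The escape time}
Until $\rho$ reaches the level $-h^{-1/2}$, it differs by $o(1)$ from the random walk with increments $\Upsilon$. By the central limit theorem, $h$ times the position of this walk at time $\tau_L$ converges in law to $\mathcal N(\lambda_1s,(\bar p+\bar q)s)$. The same holds at time $\tau_L-h^{-3/4}$. Since the drift is positive, the running maximum at either time exceeds the position by $o(1/h)$ in probability. So the probabilities of reaching the level by either time both tend to
\[
\P\big(Z\le\lambda_1\sqrt{s/(\bar p+\bar q)}\big).
\]
If the level is not reached by time $\tau_L$, then $\varphi(X^L)=\frac14e^{2\rho}=o(1)$. Suppose that it is reached by time $\tau_L-h^{-3/4}$. At that moment $\Lambda\le h^{-1/2}+C$. By Proposition~\ref{prop:collapse} and Theorem~\ref{thm:gauss}, applied to the unconditioned chain, the conditional expectation of $\varphi(X^L)$ is then $1-o(1)$. So $\E\varphi(X^L)$ converges to the probability displayed above.

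For the diffusion, Lemma~\ref{lem:linear} shows that $\rho$ has drift $\lambda_*+O(e^\rho)$ and variance rate $\bar p+\bar q+O(e^\rho)$. The same argument with $\lambda_1=0$ gives $\E\varphi(X(\tau_L))\to\frac12$. This proves the theorem with $c_*=|\lambda_1|/\sqrt{\bar p+\bar q}$.\qed

\appendix
\section{Toolkit}\label{app}

\subsection*{Interpolation}
Let $f$ be smooth on a closed ball, and let $y_1,\dots,y_m$ be points of the ball, possibly repeated. Write $f(x)=f(y_1)+\sum_a(x-y_1)_af_a(x)$, with $f_a(x)=\int_0^1\partial_af(y_1+s(x-y_1))\,\de s$. Expand each $f_a$ at $y_2$ in the same way, and continue. After $m$ steps the remainder vanishes at every $y_j$. This gives a polynomial of degree less than $m$ that agrees with $f$ at these points (compare \cite{Ker}). Its coefficients are linear in $f$, and smooth in the points and in any parameters. Their $C^k$ norms are controlled by the $C^{k+m}$ norm of $f$. For odd $f$, interpolating at the points $\pm x_i$ and taking the odd part gives an odd polynomial of degree less than $2n$.

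\subsection*{Krull's theorem}
The ring $\mathcal O$ of germs of real analytic functions at a point is a Noetherian local ring. If $\mathfrak m$ is its maximal ideal, every submodule $\mathcal N\subset\mathcal O^n$ satisfies $\mathcal N=\bigcap_k(\mathcal N+\mathfrak m^k\mathcal O^n)$ \cite[Corollary~10.19]{AM}. Each term of this intersection is defined by linear conditions on jets of order less than $k$.

\subsection*{Two inequalities}
If $\nu$ is a real analytic map on a compact analytic manifold, with nonempty zero set $\Sigma$, then $|\nu|\ge c\dist(\cdot,\Sigma)^C$ for some $c,C>0$ (\L ojasiewicz; see \cite{BM}). If $|f|\le\delta\le1$ and $|f''|\le1$ on $[0,1]$, then $|f'(0)|\le3\sqrt\delta$ (Landau).

\subsection*{Stochastic flows}
On a compact manifold, a stochastic equation with smooth drift, and with a diffusion coefficient that is smooth as an $L^2$-valued map, generates a flow of smooth diffeomorphisms. The derivatives of the flow have all moments on bounded time intervals \cite[Chapter~4]{Kun}. In particular, the semigroup preserves smooth functions.

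\end{document}
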